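\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{statement}{Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RS}{\mathsf{R}}
\newcommand{\TR}{\mathsf{T}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\GSig}{\Gamma\Sigma^0}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\sep}{\operatorname{sep}}

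\title{The first-order part of the thin set theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thin set theorem $\RT^n_{k,\ell}$ says that every $k$-coloring of the $n$-tuples takes at most $\ell$ colors on some infinite set. Ramsey's theorem is the case $\ell=1$. In this article, we determine the first-order part of $\RT^n_{<\infty,\ell}$ for all $n$ and $\ell$. There is an explicit sequence $\ell_n=1,1,2,11,172,\dots$ such that this part is $\mathsf{B}\Sigma_{n+1}$ if $\ell\ge\ell_n$, and Peano arithmetic otherwise. For $n\ge2$ and a fixed number $k>\ell$ of colors, we prove that $\RT^n_{k,\ell}$ is $\Pi^1_1$ conservative over $\RCA_0+\BSig_n$ if and only if $\ell\ge\ell_n$. This extends the conservation theorem for Ramsey's theorem for pairs to every dimension, and answers a question of Miyata and Yokoyama. The main tool is a jump inversion theorem for colorings of tree-shaped tuples.
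\bigskip

\textbf{MSC classes} Primary: 03B30, 03F30 Secondary: 03D80, 05D10
\end{abstract}

\section{Introduction}

A basic way to measure an infinitary theorem is to compute its \emph{first-order part}, that is, to identify the sentences of first-order arithmetic which it implies over $\RCA_0$. For Ramsey's theorem, this problem has guided a large part of Reverse Mathematics since the work of Hirst~\cite{hirst} and of Cholak, Jockusch and Slaman~\cite{cjs}. We study it for the general form of Ramsey's theorem, in which a solution may use several colors.

\begin{statement}[Thin set theorem]
$\RT^n_{k,\ell}$: For every coloring $c:[\NN]^n\to k$, there is an infinite set $H$ such that $c$ takes at most $\ell$ values on $[H]^n$.
\end{statement}

We write $\RT^n_{<\infty,\ell}$ for $\forall k\,\RT^n_{k,\ell}$, and omit $\ell$ when $\ell=1$.

The case of pairs took several decades. Hirst~\cite{hirst} showed that $\RT^2_2$ implies the collection scheme $\BSig_2$ and that $\RT^2_{<\infty}$ implies $\BSig_3$. Slaman and Yokoyama~\cite{sy} proved that the second bound is exact. For $\RT^2_2$, the successive steps were $\Pi^1_1$ conservation over $\ISig_2$~\cite{cjs}, the separation from $\ISig_2$~\cite{csy}, $\forall\Pi^0_3$ conservation over $\RCA_0$~\cite{py}, and the $\forall\Pi^0_4$ conservation over $\RCA_0+\BSig_2$ of Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy}. Full $\Pi^1_1$ conservation over $\RCA_0+\BSig_2$ was recently obtained by Hwang (see~\cite{patey}).

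For $n\ge3$, $\RT^n_2$ is equivalent to $\ACA_0$, whose first-order part is Peano arithmetic ($\PA$); see~\cite{jockusch,simpson}. Wang~\cite{wang} discovered that this equivalence disappears when enough colors are allowed in the solution. Cholak and Patey~\cite{cp} proved that $\RT^n_{<\infty,\ell}$ admits cone avoidance exactly when $\ell$ is at least the Catalan number $C_{n-1}$; in that case it does not imply $\ACA_0$. These statements are thus the higher-dimensional counterparts of Ramsey's theorem for pairs. They satisfy the following lower bound.

\begin{theorem}[Miyata and Yokoyama~\cite{my}]\label{thm:my}
For all $n,\ell\ge1$, $\RCA_0+\RT^n_{<\infty,\ell}$ proves $\BSig_{n+1}$.
\end{theorem}

The same authors left the next question open for every $n\ge3$.

\begin{question}[\cite{my}]\label{q:my}
Suppose $\ell>C_{n-1}$. Is it true that $\RCA_0+\RT^n_{<\infty,\ell}$ does not prove $\ISig_{n+1}$?
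\end{question}

We determine the first-order part in all cases. It is governed by the sequence
\[
\ell_1,\ \ell_2,\ \ell_3,\ \ell_4,\ \ell_5,\ \dots\ =\ 1,\ 1,\ 2,\ 11,\ 172,\ \dots
\]
which counts iterated decompositions of finite trees (Definition~\ref{def:degree}).

\begin{theorem}[Main theorem]\label{thm:main}
Let $n,\ell\ge1$.
\begin{enumerate}
\item If $\ell\ge\ell_n$, then $\WKL_0+\RT^n_{<\infty,\ell}$ is a $\Pi^1_1$ conservative extension of $\RCA_0+\BSig_{n+1}$. The first-order part of $\RT^n_{<\infty,\ell}$ is $\mathsf{B}\Sigma_{n+1}$.
\item If $\ell<\ell_n$, then the first-order part of $\RT^n_{<\infty,\ell}$ is $\PA$.
\end{enumerate}
\end{theorem}

So Question~\ref{q:my} has a positive answer precisely when $\ell\ge\ell_n$. In each dimension $n\ge4$, there is a range of thin set theorems which prove all of Peano arithmetic without implying $\ACA_0$.

\begin{center}
\begin{tabular}{c|c|c|c}
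$n$ & $\PA$, no cone avoidance & $\PA$, cone avoidance & $\mathsf{B}\Sigma_{n+1}$\\ \hline
$3$ & $\ell=1$ & none & $\ell\ge2$\\
$4$ & $\ell\le4$ & $5\le\ell\le10$ & $\ell\ge11$\\
$5$ & $\ell\le13$ & $14\le\ell\le171$ & $\ell\ge172$
\end{tabular}
\end{center}

As for pairs, fixing the number of colors saves one level of collection.

\begin{theorem}\label{thm:fixed}
Let $n\ge2$ and $k>\ell\ge1$ be standard.
\begin{enumerate}
\item If $\ell\ge\ell_n$, then $\WKL_0+\BSig_n+\RT^n_{k,\ell}$ is $\Pi^1_1$ conservative over $\RCA_0+\BSig_n$. The same holds with $\ISig_n$ in place of $\BSig_n$.
\item If $\ell<\ell_n$, then the first-order part of $\BSig_n+\RT^n_{k,\ell}$ is $\PA$.
\end{enumerate}
\end{theorem}

For $n=2$, the two assertions in (1) are the theorems of Hwang and of Cholak, Jockusch and Slaman. The base theory cannot be lowered to $\ISig_{n-1}$, however large $\ell$ is (Proposition~\ref{prop:base-optimal}). Dorais, Dzhafarov, Hirst, Mileti and Shafer~\cite[Section 5]{ddhms} proved that $\RCA_0+\RT^3_{3,2}\vdash\RT^2_{<\infty}$. Together with Hirst's bound and Theorem~\ref{thm:fixed}, this gives the following.

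\begin{corollary}
The first-order part of $\RT^3_{3,2}$ is $\mathsf{B}\Sigma_3$.
\end{corollary}

\subsection{Trading one dimension for one jump}

The upper bounds come from Theorem~\ref{thm:inversion}. Informally, it says that Ramsey's theorem in dimension $n-1$, applied above $Z'$, produces the jump of a solution to any $Z$-computable instance in dimension $n$. For $n=2$, this is the first-jump control of~\cite{cjs}. The link between such basis theorems and conservation is developed in~\cite{fkwy,iy,sy}.

As in the argument of Seetapun and Slaman~\cite{ss}, we decide a $\Sigma^0_1$ formula by replacing complicated colorings with low imitations. One would normally continue inside an infinite reservoir which solves the imitations, but in higher dimension such a reservoir is too hard to find. We use no reservoirs. Instead, we prepare the imitations for all stages in advance, and predict the color of a tuple from the stages at which imitations of it are made. These stages form a tree with fewer than $n$ nodes. A Ramsey theorem for tree-shaped tuples then selects the stages at which the construction acts. The lower bounds show that every color counted by this procedure is needed.

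\subsection{Prerequisites}\label{sect:prereq}

We write $\omega$ for the standard integers and $\NN$ for the integers of the theory. The letters $n$ and $\ell$ always range over $\omega$. An infinite set is an unbounded one, and $H_{>x}=\{y\in H:y>x\}$. For a collection $\mathcal A$ of sets, $\mathcal A\uh k$ is the set of strings $\{A\uh k:A\in\mathcal A\}$. The theories $\RCA_0^*$ and $\WKL_0^*$ are obtained from $\RCA_0$ and $\WKL_0$ by weakening $\ISig_1$ to $\Delta^0_1$ induction and exponentiation. They prove $\BSig_1$.

\begin{theorem}[Simpson and Smith~\cite{simpsonsmith}; Harrington, see~\cite{simpson}; H\'ajek~\cite{hajek}]\label{thm:wkl}
Weak K\"onig's lemma is $\Pi^1_1$ conservative over each of $\RCA_0^*$, $\RCA_0$ and $\RCA_0+\BSig_2$.
\end{theorem}

Let $\Gamma$ be $\mathsf B$ or $\mathsf I$, and let $m\ge1$. We use two standard consequences of Post's theorem (see~\cite{hp,fkwy}). In a model of $\RCA_0+\GSig_{m+1}$, the $\Delta^0_2$-definable sets form a model of $\RCA_0^*+\GSig_m$. Conversely, if the jump $Z'$ exists in a model of $\RCA_0^*+\GSig_m$, then the $Z$-computable sets form a model of $\RCA_0+\GSig_{m+1}$.

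A \emph{cluster point} of a sequence of sets $(A_x)_{x\in\NN}$ is a set $A$ such that for every $m$, there is $x>m$ with $A_x\uh m=A\uh m$.

\begin{lemma}[Folklore, $\WKL_0^*$]\label{lem:scott}
Suppose $Z'$ exists. There is a set $W=\bigoplus_eW_e$ such that $W_0=Z$, $W'$ exists, and:
\begin{enumerate}
\item every infinite binary tree computable from finitely many columns $W_e$ has a column as a path;
\item every $W$-computable sequence of sets has a cluster point.
\end{enumerate}
\end{lemma}
\begin{proof}
There is an infinite $Z$-computable binary tree whose paths $W$ satisfy $W_0=Z$ and (1). The formalized low basis theorem gives a path with $W'\le_TZ'$; see \cite[Corollary I.3.10]{hp}, the proof of \cite[Proposition 4.4]{lpy}, or \cite[Section 2]{patey}. For (2), take a path through the $W'$-computable tree $\{\sigma:\exists x>|\sigma|\ \sigma\prec A_x\}$.
\end{proof}

Any set computable from finitely many columns is a column. So (1) also applies to trees of tuples of strings, and to trees of finite colorings: the coordinates, or the color classes, of some path are columns.

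Given $Z$, we use the following $Z$-computable properties of a finite set $F$. The formula $\varphi_{2e}(F)$ says that $\Phi_e^{Z\oplus F}(e)$ halts in fewer than $\max F$ steps. The formula $\varphi_{2e+1}(F)$ says that $F$ has an element greater than $e$. Each $\varphi_m$ is preserved under end extension. If $G$ is infinite, then $e\in(Z\oplus G)'$ if and only if some initial segment of $G$ satisfies $\varphi_{2e}$.

\subsection{Structure of this paper}

Section~\ref{sect:shapes} defines the numbers $\ell_n$ and two principles about tree-shaped tuples. Section~\ref{sect:inversion} proves the jump inversion theorem, and Section~\ref{sect:pairs} proves its two-dimensional case without $\Sigma^0_1$ induction. The conservation results are deduced in Section~\ref{sect:applications}. Section~\ref{sect:lower} contains the matching lower bounds, and Section~\ref{sect:open} lists some questions.

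\section{Shapes and schemes}\label{sect:shapes}

Colorings of increasing tuples are not closed under the reduction of Section~\ref{sect:inversion}. In this section, we introduce a larger class which is.

\subsection{Decompositions}

A \emph{shape} is a finite rooted tree, viewed as a partial order with the root as least element. We also allow the empty shape. All shapes have standard size. An \emph{edge} is a pair $(v,w)$ where $w$ is a child of $v$. A \emph{piece} of a shape is a non-empty connected subset; it is itself a shape. A \emph{trunk} of a shape $\tau$ is a non-empty, downward closed, proper subset $\lambda$. Its \emph{branches} are the connected components of $\tau\setminus\lambda$.

\begin{definition}\label{def:degree}
The only \emph{decomposition} of a one-node shape is $\emptyset$. A decomposition of a shape $\tau$ with at least two nodes is a family of pieces
\[
\nu=\{\tau\}\cup\nu_0\cup\nu_1\cup\dots\cup\nu_q,
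\]
where $\nu_0$ is a decomposition of a trunk of $\tau$, and $\nu_1,\dots,\nu_q$ are decompositions of its branches. Ordered by reverse inclusion, $\nu$ is a shape with fewer nodes than $\tau$. The \emph{degree} of a shape is defined by $d(\emptyset)=1$ and
\[
d(\tau)=\sum_{\nu\text{ a decomposition of }\tau}d(\nu).
\]
We let $\ell_n$ be the degree of the chain with $n$ nodes.
\end{definition}

The family $\nu$ determines the trunk chosen in each $u\in\nu$. It is the largest member of $\nu$ strictly inside $u$ which contains the root of $u$, or this root alone if there is no such member. We call this trunk and its branches the \emph{parts} of $u$. The children of $u$ in $\nu$ are its parts with at least two nodes.

\begin{remark}
Let $I_n$ be the chain with $n$ nodes, and let $V$ be a root with two children. Then $d(I_1)=d(I_2)=1$. Both decompositions of $I_3$ have shape $I_2$, and those of $V$ have shapes $I_2,I_2,I_1$. So $d(I_3)=2$ and $d(V)=3$. The decompositions of $I_n$ correspond to the $C_{n-1}$ bracketings of a word of length $n$. For $n=4$, four have shape $I_3$ and one has shape $V$, so $\ell_4=11$. For $n=5$, eight have shape $I_4$ and six have degree $14$, so $\ell_5=172$. Every shape with at least three nodes has degree at least $2$, so $\ell_n\ge2C_{n-1}$ for $n\ge4$.
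\end{remark}

\subsection{Ramsey's theorem for schemes}

A \emph{labeling} of $\tau$ in a set $H$ is a tuple $\bar x=(x_v)_{v\in\tau}$ of elements of $H$ such that $x_v<x_w$ whenever $v<w$. Nothing is required of the labels of incomparable nodes. We use the same symbol for a labeling and for its restrictions.

\begin{definition}
A \emph{scheme} $f$ on a non-empty shape $\tau$ consists of a map
\[
f_v:\NN\times(2^\NN)^q\to2^\NN
\]
for each node $v$, where $q$ is the number of children of $v$. The map $f_v$ is coded by a function which gives, for each $x$ and $i$, a finite truth table computing the $i$th bit of $f_v(x,A_1,\dots,A_q)$ from $A_1,\dots,A_q$.

Given a labeling $\bar x$, the \emph{output} of $v$ is $f_v(x_v,A_1,\dots,A_q)$, where $A_1,\dots,A_q$ are the outputs of its children. We write $f(\bar x)$ for the output of the root, and $f[H]$ for the collection of all $f(\bar x)$ with $\bar x$ a labeling in $H$.
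\end{definition}

\begin{statement}[Ramsey's theorem for schemes]
$\RS^n_k$: For every scheme $f$ on a shape $\tau$ with at most $n$ nodes, there is an infinite set $H$ such that $|f[H]\uh k|\le d(\tau)$.
\end{statement}

\begin{statement}[Tracing principle]
$\TR^n$: For every scheme $f$ on a shape with fewer than $n$ nodes and every $b:\NN\to\NN$, there is an infinite set $H$ such that $|f[H_{>x}]\uh b(x)|\le x$ for all $x\in H$.
\end{statement}

The principle $\TR^1$ is vacuous, and $\RS^1_k$ is the pigeonhole principle for $2^k$ colors. For standard $k$, $\RS^2_k$ follows from $\RT^2_2$ over $\RCA_0$. The tracing principle has an auxiliary role, comparable to that of the grouping principle in~\cite{py,lpy}.

\begin{lemma}[$\RCA_0$]\label{lem:basic}
$\RS^n_k$ implies $\RT^n_{k,\ell_n}$. Moreover, each of $\RS^n_k$ and $\TR^n$ implies that its solutions can be found inside any given infinite set.
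\end{lemma}
\begin{proof}
Given $c:[\NN]^n\to k$, define a scheme on the chain $1<\dots<n$ by
\begin{align*}
f_n(x)&=\{\langle x_1,\dots,x_{n-1},c(x_1,\dots,x_{n-1},x)\rangle:x_1<\dots<x_{n-1}<x\},\\
f_i(x,A)&=\{\langle x_1,\dots,x_{i-1},j\rangle:\langle x_1,\dots,x_{i-1},x,j\rangle\in A\}\qquad(i<n),
\end{align*}
where $\langle j\rangle=j$. Then $f(\bar x)=\{c(\bar x)\}$. For the second claim, let $y_0<y_1<\cdots$ enumerate the given set. Apply the principle to $f_v(y_x,\dots)$ and $b(y_x)$, and note that $x\le y_x$.
\end{proof}

\section{A jump inversion theorem for schemes}\label{sect:inversion}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:inversion}
Let $n\ge2$. The following is provable in $\WKL_0+\TR^{n-1}$. Suppose that $\RS^{n-1}_k$ holds and that $Z'$ exists. Let $f$ be a $Z$-computable scheme on a shape $\tau$ with at most $n$ nodes, and let $b$ be a $Z$-computable function. Then there is an infinite set $G$ such that $(Z\oplus G)'$ exists and
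\begin{enumerate}
\item $|f[G]\uh k|\le d(\tau)$;
\item if $|\tau|<n$, then $|f[G_{>x}]\uh b(x)|\le x$ for all $x\in G$.
\end{enumerate}
\end{theorem}

Here $k$ is a variable of the theory, so it may be non-standard. Until the end of the section, we work under these hypotheses, with $W$ as in Lemma~\ref{lem:scott}.

\subsection{Imitating strings by columns}

The first lemma replaces strings by columns which satisfy no new $\Sigma^0_1$ fact from a given finite list. The strings arrive in $n-1$ rounds, and the answer in each round may not depend on later rounds. Given $c\ge1$, a \emph{row} is a $c$-tuple of sets, or of strings of equal length. A row of columns is always given by indices.

\begin{lemma}\label{lem:imitation}
Let $\Theta$ be a finite family of predicates on $(n-1)$-tuples of rows of strings of a common length. Suppose that they are computable from finitely many columns, and preserved when the strings are lengthened. Then there are $N$ and a finite function $\pi$, which assigns a row of columns to each sequence of at most $n-1$ rows of strings of length $N$, with the following property. For all such rows $\sigma_1,\dots,\sigma_{n-1}$ and all $\theta\in\Theta$, if $\theta$ holds of some truncation of
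\[
\bigl(\pi(\sigma_1),\ \pi(\sigma_1,\sigma_2),\ \dots,\ \pi(\sigma_1,\dots,\sigma_{n-1})\bigr),
\]
then $\theta(\sigma_1,\dots,\sigma_{n-1})$ holds.
\end{lemma}
\begin{proof}
Let $\C_{n-1}$ be the set of conjunctions of predicates $\neg\theta$, for $\theta\in\Theta$. For $r<n-1$, let $\C_r$ be the set of conjunctions of predicates $\exists\sigma_{r+1}\,\chi(\sigma_1,\dots,\sigma_{r+1})$, for $\chi\in\C_{r+1}$. Here the common length is a parameter, and the quantifier ranges over rows of that length. Each $\C_r$ is finite. Its members are computable from finitely many columns and preserved under truncation. We say that such a predicate holds of rows of sets if it holds of all their truncations.

The members of $\C_0$ depend only on the length. By $\ISig_1$, there is $N$ such that each of them which fails at some length fails at $N$. We define $\pi$ by recursion on $r$, so that every $\chi\in\C_r$ true of $(\sigma_1,\dots,\sigma_r)$ is true of $(\pi(\sigma_1),\dots,\pi(\sigma_1,\dots,\sigma_r))$. For $r=0$, this is the choice of $N$.

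Given $\sigma_{r+1}$, let $\chi$ be the conjunction of all members of $\C_{r+1}$ which are true of $(\sigma_1,\dots,\sigma_{r+1})$. The predicate $\exists\sigma_{r+1}\chi$ belongs to $\C_r$ and is true of $(\sigma_1,\dots,\sigma_r)$. So it is true of the rows of columns already chosen. This says that the tree of rows which satisfy $\chi$ together with these columns is infinite. Let $\pi(\sigma_1,\dots,\sigma_{r+1})$ be a row of columns on this tree; $W'$ finds one. For $r=n-1$, we obtain the contrapositive of the required property.
\end{proof}

\subsection{Stages}

A \emph{derived scheme} $g$ is given by a piece $\rho$ of $\tau$, and by an index $e_w$ for each node $w\notin\rho$ whose parent is in $\rho$. It is the scheme on $\rho$ which uses the maps $f_v$, with $W_{e_w}$ in place of the output of $w$. In particular, $f$ is a derived scheme with no indices.

Let $\lambda$ be a trunk of $\rho$, with branches $\rho_1,\dots,\rho_q$. We write $g_i$ for the derived scheme obtained by restricting $g$ to $\rho_i$. We write $g_\lambda[A_1,\dots,A_q]$ for the restriction of $g$ to $\lambda$, with $A_i$ in place of the output of the root of $\rho_i$. Thus, for every labeling $\bar x$ of $\rho$,
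\begin{equation}\label{eq:cut}
g(\bar x)=g_\lambda[g_1(\bar x),\dots,g_q(\bar x)](\bar x).
\end{equation}
If the $A_i$ are columns, given by indices, then $g_\lambda[A_1,\dots,A_q]$ is a derived scheme. We extend this notation to $\lambda=\rho$, where $q=0$ and $g_\lambda[\,]=g$.

We now define numbers $a_t,c_t,p_t,N_t$ and finite functions $\pi_t$ by recursion on the \emph{stage} $t$. Let $a_0=k+1$. Given $a_t$, let $\G_t$ be the finite set of derived schemes whose indices are at most $a_t$. Let $c_t$ be $t+1$ times the number of pairs $(g,\nu)$, where $g\in\G_t$ and $\nu$ is a decomposition of the piece of $g$. Let
\[
p_t=a_t\,(c_t+2^nc_t^n).
\]

Take set variables $X_{r,j}$ for $1\le r<n$ and $j<c_t$, forming $n-1$ rows. A \emph{$t$-term} is an expression
\[
h=g_\lambda[X_{r_1,j_1},\dots,X_{r_q,j_q}],
\]
where $g\in\G_t$ is a scheme on some piece $\rho$, where $\lambda$ is $\rho$ or a trunk of $\rho$, and where $r_i=|\rho_i|$. Each $g$ gives at most $2^nc_t^n$ terms. By composing tables, each bit of $h(\bar x)$ is given by a truth table in the variables.

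Let $F\subseteq[0,a_t]$, let $m\le a_t$, and let $K$ assign a set $K(h)$ of strings of length $a_t$ to each $t$-term $h$. The predicate $\theta_{F,m,K}$ holds of strings $(\sigma_{r,j})$ of length $N$ if there is a finite set $E\subseteq(p_t,N)$ such that, with $\sigma_{r,j}$ substituted for $X_{r,j}$:
\begin{itemize}
\item[(a)] $\varphi_m(F\cup E)$ holds;
\item[(b)] $h[E]\uh a_t\subseteq K(h)$ for every $t$-term $h$;
\item[(c)] $|h[E_{>x}]\uh b(x)|\le x/p_t$ for every $x\in E$ and every $t$-term $h$ with fewer than $n$ nodes;
\item[(d)] $b(x)\le N$ for all $x\in E$, and the tables of the bits involved in (b) and (c) read only the first $N$ bits of their inputs.
\end{itemize}
These finitely many predicates are computable from $W_0,\dots,W_{a_t}$, and preserved when the strings are lengthened. Let $N_t$ and $\pi_t$ be given by Lemma~\ref{lem:imitation}. Let $a_{t+1}$ be the least number greater than $p_t$, $N_t$ and all indices in the range of $\pi_t$.

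The conclusion of Lemma~\ref{lem:imitation} is a $\Pi^0_1(W)$ property of $(N,\pi)$. Taking the least such pair at each stage, the recursion is $W'$-computable, so the whole sequence exists.

\subsection{Limit values}

Let $g$ be a derived scheme on $\rho$, let $\nu$ be a decomposition of $\rho$, and let $\bar t$ be a labeling of $\nu$ by stages. We define a set $L_{\nu,\bar t}(g)$, called a \emph{limit value} of $g$, by external induction on $r=|\rho|$.

For $r<n$, we define at the same time an infinite set $J_r\subseteq J_{r-1}$, starting from $J_0=\NN$, and for every $t$ a row $\sigma_{t,r}=(\sigma_{t,r,j})_{j<c_t}$ of strings of length $N_t$. The corresponding row of columns is denoted by
\[
(V_{t,r,j})_{j<c_t}=\pi_t(\sigma_{t,1},\dots,\sigma_{t,r}).
\]

\emph{The values.} For $r=1$, both $\nu$ and $\bar t$ are empty. Fix a cluster point of the sequence $x\mapsto\bigoplus_gg(x)$, where $g$ ranges over all one-node derived schemes. Let $L_{\emptyset,\emptyset}(g)$ be its $g$th component.

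For $r>1$, write $\nu=\{\rho\}\cup\nu_0\cup\dots\cup\nu_q$, with trunk $\lambda$ and branches $\rho_i$ of sizes $r_i$. Let $t$ be the label of the root $\rho$ of $\nu$. For $1\le i\le q$, let $j_i$ be the least $j<c_t$ such that $\sigma_{t,r_i,j}\prec L_{\nu_i,\bar t}(g_i)$, or $0$ if there is none. Put
\begin{equation}\label{eq:limit}
L_{\nu,\bar t}(g)=L_{\nu_0,\bar t}\bigl(g_\lambda[V_{t,r_1,j_1},\dots,V_{t,r_q,j_q}]\bigr).
\end{equation}

Let $\Lambda_\nu(\bar t)=\bigoplus_gL_{\nu,\bar t}(g)$, where $g$ ranges over all derived schemes on $\rho$. If $\nu\ne\emptyset$, then $\Lambda_\nu$ is a scheme on the shape $\nu$. Indeed, by \eqref{eq:limit}, each bit of $\Lambda_\nu(\bar t)$ is computed from $\Lambda_{\nu_0}(\bar t),\dots,\Lambda_{\nu_q}(\bar t)$ by a finite table, which depends only on the position of the bit and on $t$. The inputs with $\nu_i=\emptyset$ are fixed sets, which we absorb into the table. By induction, the other inputs are the outputs of the children of the root of $\nu$.

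\emph{The rows.} Suppose $r<n$. A decomposition of a piece with $r$ nodes has fewer than $n-1$ nodes. Apply $\TR^{n-1}$ successively, inside $J_{r-1}$, to the schemes $\Lambda_\nu$ for all such non-empty decompositions $\nu$. Use a function which, at $t$, covers the first $N_t$ bits of every component $g\in\G_t$. Let $J_r$ be the resulting set. For $t\in J_r$, each pair $(g,\nu)$ with $g\in\G_t$ then has at most $t+1$ values $L_{\nu,\bar t}(g)\uh N_t$ with $\bar t$ in $(J_r)_{>t}$. We can therefore choose the rows so that:
\begin{itemize}
\item[$(*)$] if $t\in J_r$, if $g\in\G_t$ has $r$ nodes, and if $\bar t$ is a labeling in $(J_r)_{>t}$, then $\sigma_{t,r,j}\prec L_{\nu,\bar t}(g)$ for some $j<c_t$.
\end{itemize}
More precisely, $(*)$ is a $\Pi^0_1$ condition on the bounded sequence $(\sigma_{t,r})_{t\in\NN}$. Bounded $\Sigma^0_1$ comprehension satisfies any finite part of it, and weak K\"onig's lemma satisfies all of it. This completes the induction.

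Finally, for each non-empty decomposition $\nu$ of $\tau$, the map $\bar t\mapsto L_{\nu,\bar t}(f)$ is a scheme on a shape with at most $n-1$ nodes. Apply $\RS^{n-1}_k$ successively to these schemes inside $J_{n-1}$, and let $J$ be the resulting infinite set. For $t\in J$, let $\Lc_t(g)$ be the collection of all $L_{\nu,\bar t}(g)$, where $\nu$ is arbitrary and $\bar t$ is a labeling in $J\cap[t,\infty)$. Then
\begin{equation}\label{eq:count}
|\Lc_t(f)\uh k|\le\sum_\nu d(\nu)=d(\tau).
\end{equation}

\subsection{Good sets}

It remains to build a set on which $f$ takes only limit values.

\begin{definition}
Let $t\in J$. A finite set $E\subseteq(a_t,\infty)$ is \emph{$t$-good} if for every $g\in\G_t$:
\begin{itemize}
\item[(G1)] $g[E]\uh a_t\subseteq\Lc_t(g)\uh a_t$;
\item[(G2)] if $g$ has fewer than $n$ nodes, then $|g[E_{>x}]\uh b(x)|\le x/a_t$ for all $x\in E$.
\end{itemize}
\end{definition}

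Let $t^+$ denote the successor of $t$ in $J$. Every $t^+$-good set is $t$-good, and so is the empty set. There is also a $t$-good singleton. Indeed, only one-node shapes have labelings in a singleton, so it suffices to take $x>a_t$ at which the cluster point is approximated well enough.

\begin{lemma}\label{lem:step}
Let $t\in J$, $F\subseteq[0,a_t]$ and $m\le a_t$. There is a set $E\subseteq(a_t,a_{t^+}]$ such that:
\begin{enumerate}
\item $E\cup E'$ is $t$-good for every $t^+$-good set $E'$;
\item either $\varphi_m(F\cup E)$ holds, or $\varphi_m(F\cup E\cup E')$ fails for every $t^+$-good set $E'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If no $t^+$-good set $E^*$ satisfies $\varphi_m(F\cup E^*)$, take $E=\emptyset$. Otherwise, fix such a set $E^*$. For each $t$-term $h$, let $h^*$ be the derived scheme obtained by substituting $V_{t,r,j}$ for $X_{r,j}$. Since $a_{t^+}\ge a_{t+1}$, we have $h^*\in\G_{t^+}$. Let $K(h)=h^*[E^*]\uh a_t$. By (G1) for $E^*$,
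\begin{equation}\label{eq:K}
K(h)\subseteq\Lc_{t^+}(h^*)\uh a_t.
\end{equation}
By (G2) for $E^*$, and since $a_{t^+}>p_t$, the set $E^*$ witnesses $\theta_{F,m,K}$ for all long enough truncations of the columns $V_{t,r,j}$. By the choice of $\pi_t$, the predicate $\theta_{F,m,K}$ holds of the strings $\sigma_{t,r,j}$. Let $E\subseteq(p_t,N_t)$ be a witness. Item (2) holds by (a).

To prove (1), let $E'$ be $t^+$-good. Every element of $E'$ exceeds every element of $E$. Let $g\in\G_t$ be a scheme on $\rho$, let $\bar x$ be a labeling of $\rho$ in $E\cup E'$, and let $\lambda=\{v\in\rho:x_v\in E\}$. This set is downward closed.

\emph{Case 1: $\lambda=\emptyset$.} By (G1) for $E'$, the set $g(\bar x)$ agrees with a member of $\Lc_{t^+}(g)$ on its first $a_{t^+}$ bits. This gives (G1) for $\bar x$. If $|\rho|<n$, then by $(*)$, $g(\bar x)$ begins with one of the $c_t$ strings $\sigma_{t,|\rho|,j}$.

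\emph{Case 2: $\lambda\ne\emptyset$.} Each branch $\rho_i$ is labeled in $E'$. By (G1) for $E'$, the set $g_i(\bar x)$ agrees on its first $N_t$ bits with some $L_{\nu_i,\bar t_i}(g_i)$, where $\bar t_i$ is a labeling in $J_{>t}$. By $(*)$, there is a least $j_i$ such that $\sigma_{t,r_i,j_i}$ is a prefix of this limit value, and hence of $g_i(\bar x)$. Consider the $t$-term $h=g_\lambda[X_{r_1,j_1},\dots,X_{r_q,j_q}]$. By \eqref{eq:cut} and (d), the first $a_t$ bits of $g(\bar x)$ are those of $h(\bar x)$, computed from the strings $\sigma_{t,r,j}$. By (b) and \eqref{eq:K}, there are a decomposition $\nu_0$ of $\lambda$ and a labeling $\bar t_0$ of $\nu_0$ in $J_{>t}$ such that
\[
g(\bar x)\uh a_t=L_{\nu_0,\bar t_0}(h^*)\uh a_t.
\]
If $\lambda=\rho$, then $h^*=g$ and (G1) holds for $\bar x$. Otherwise, let $\nu=\{\rho\}\cup\nu_0\cup\dots\cup\nu_q$. Label its root by $t$, and each $\nu_i$ by $\bar t_i$. This is a labeling $\bar t$ of $\nu$ in $J\cap[t,\infty)$, and \eqref{eq:limit} says exactly that $L_{\nu,\bar t}(g)=L_{\nu_0,\bar t_0}(h^*)$. So (G1) holds for $\bar x$ again.

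It remains to check (G2), when $|\rho|<n$. For $x\in E'$, it follows from (G2) for $E'$. Let $x\in E$, and consider the strings $g(\bar x)\uh b(x)$ for labelings $\bar x$ above $x$. Since $b(x)\le N_t$, Case 1 contributes at most $c_t$ of them. In Case 2, by \eqref{eq:cut} and (d), the string belongs to $h[E_{>x}]\uh b(x)$ for one of at most $2^nc_t^n$ terms $h$. By (c), and since $x>p_t$, the total is at most
\[
c_t+2^nc_t^n\,\frac{x}{p_t}\le(c_t+2^nc_t^n)\frac{x}{p_t}=\frac{x}{a_t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
Let $t_0<t_1<\cdots$ enumerate $J$. Consider the finite sequences $(E_0,\dots,E_{s-1})$ with $E_m\subseteq(a_{t_m},a_{t_{m+1}}]$ such that, writing $F_m=\bigcup_{i<m}E_i$:
\begin{itemize}
\item conclusions (1) and (2) of the theorem hold with $F_s$ in place of $G$;
\item for each $m<s$, if $m$ is odd or $\varphi_m(F_s)$ holds, then $\varphi_m(F_{m+1})$ holds.
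\end{itemize}
These sequences form a bounded tree. We claim that it has a node of every length $s$.

By bounded $\Sigma^0_1$ comprehension, the sets $\Lc_t(g)\uh a_t$, for $t\in J\cap[0,t_s]$ and $g\in\G_t$, form a coded finite family. With this family as a parameter, the conclusions of Lemma~\ref{lem:step} are $\Pi^0_1(W)$ for $t<t_s$. So we can choose $E_0,\dots,E_{s-1}$ by $W'$-recursion, applying the lemma to $t_m$, $F_m$ and $m$. By downward induction on $m$, the set $E_m\cup\dots\cup E_{s-1}$ is $t_m$-good. In particular $F_s$ is $t_0$-good, and the first condition follows from \eqref{eq:count} and (G2). If $\varphi_m(F_s)$ holds, then the second alternative of Lemma~\ref{lem:step}(2) is refuted by $E'=E_{m+1}\cup\dots\cup E_{s-1}$. If $m$ is odd, it is refuted by a $t_{m+1}$-good singleton. In both cases $\varphi_m(F_{m+1})$ holds, which proves the claim.

By weak K\"onig's lemma, the tree has a path $(E_m)_{m\in\NN}$. Let $G=\bigcup_mE_m$. The odd formulas ensure that $G$ is infinite, and $G$ satisfies (1) and (2). Moreover, $e\in(Z\oplus G)'$ if and only if $\varphi_{2e}(F_{2e+1})$ holds. So $(Z\oplus G)'$ exists.
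\end{proof}

\section{Jump inversion for pairs over $\WKL_0^*$}\label{sect:pairs}

Conservation over $\BSig_n$ requires the two-dimensional case without $\Sigma^0_1$ induction. Formulas must then be decided in blocks. For $\TR^2$, we adapt the counting argument of \cite[Lemma 4.8]{lpy}. For $\RT^2_2$, the proposition below is a form of Hwang's theorem. We include a proof to keep the article self-contained, and claim no novelty for it.

\begin{proposition}[$\WKL_0^*$]\label{prop:pairs}
If $Z'$ exists, then every $Z$-computable instance of $\TR^2$ or of $\RT^2_2$ has a solution $G$ such that $(Z\oplus G)'$ exists.
\end{proposition}
\begin{proof}
Fix $W$ as in Lemma~\ref{lem:scott}. Since $W'$ exists, $\Sigma^0_1(W)$ induction is available. The \emph{$m$-score} of a finite set $F$ is the number of $i<m$ such that $\varphi_i(F)$ holds.

For each principle, we define conditions coded by integers, a transitive extension relation, and a relation ``$p$ settles $m$''. All of them are computable from $W'$ and a cluster point. We show that every condition has, for every $m$, an extension which settles $m$. Call \emph{run} a finite sequence $(p_0,\dots,p_h)$, starting from the empty condition, in which $p_{j+1}$ is the least extension of $p_j$ which settles the code of $(p_0,\dots,p_j)$. The runs form a set, linearly ordered by prefix. This set is unbounded, since every run can be prolonged. We thus obtain a decreasing sequence of conditions, indexed by a possibly proper cut, which settles arbitrarily large numbers.
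\medskip

\textbf{The tracing principle.} An instance consists of a sequence of sets $x\mapsto f(x)$ and a function $b$. Let $A$ be a cluster point of $f$. A \emph{guess} is the code of a pair $(x,D)$, where $D$ is a set of at most $x$ strings of length $b(x)$. It \emph{fits} a set or a string if $D$ contains a prefix of it. A condition is a pair $(F,\bar e)$, where $F$ is a finite set of guesses which fit $A$, and $\bar e$ is a finite set of indices. A \emph{continuation} of $(F,\bar e)$ is an end extension of $F$ by finitely many guesses which fit $W_e$ for all $e\in\bar e$. A condition $(F^*,\bar e^*)$ extends $(F,\bar e)$ if $F^*$ is a continuation and $\bar e\subseteq\bar e^*$. The condition $(F,\bar e)$ settles $m$ if:
\begin{itemize}
\item $F$ contains a guess $(x,D)$ with $x>m$ and $f(x)\uh m=A\uh m$;
\item no continuation has a greater $m$-score than $F$.
\end{itemize}

Fix $(F,\bar e)$ and $m$. The first item is achieved by adding one guess with $x>\max F+|\bar e|+1$, so assume that it holds. For $j\le m+1$, let $s_j$ be the greatest $s\le m$ with the following $\Sigma^0_1(W)$ property: for some $N$ and every $j$-tuple of strings of length $N$, there is a continuation below $N$, of $m$-score at least $s$, whose new guesses fit these strings. The sequence $(s_j)$ is non-increasing, so $s_j=s_{j+1}$ for some $j\le m$. By the maximality of $s_j$ and Lemma~\ref{lem:scott}, there are $j$ columns such that no continuation whose new guesses fit them has score above $s_j$. By the definition of $s_{j+1}$, some continuation $F^*$ of score $s_j$ has new guesses which fit these columns and $A$. Adding the $j$ indices to $\bar e$ gives an extension $(F^*,\bar e^*)$ which settles $m$.

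Let $U$ be the union of the sets $F$ along the sequence of conditions. It is an unbounded set. We have $e\in(Z\oplus U)'$ if and only if $\varphi_{2e}(F)$ holds, for any condition of the sequence which settles a number above $2e$. So $(Z\oplus U)'$ exists. Using $\Sigma^0_1(Z\oplus U)$ induction, compute from $Z\oplus U$ a sequence of guesses $(x_i,D_i)\in U$, with $x_i$ increasing, such that all earlier guesses fit $f(x_i)$. Each search succeeds by the first item, because the earlier guesses fit $A$. Then $G=\{x_i:i\in\NN\}$ is a solution, and $G\le_TZ\oplus U$.
\medskip

\textbf{Ramsey's theorem.} Let $c:[\NN]^2\to2$ be $Z$-computable. Take a cluster point of the sequence whose $y$th term lists the bits $c(x,y)$ and $W_x(y)$ for $x<y$. Let $X_a$ be the set of $y>a$ at which these bits agree with the cluster point for all $x<a$. The sets $X_a$ are infinite and decreasing, and each is computable from finitely many columns. A condition is a triple $(F_0,F_1,a)$ such that, for $i<2$, $F_i\subseteq[0,a)$ and $F_i\cup\{y\}$ is homogeneous for color $i$ for all $y\in X_a$. An extension adds elements of $X_a$ to the sets $F_i$ and increases $a$.

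Fix a condition and $m$. Say that a set $Y$ above $E$ \emph{improves} a pair $(i,E)$ if, for some finite $E'\subseteq Y$, the set $F_i\cup E\cup E'$ is homogeneous for color $i$ and has a greater $m$-score than $F_i\cup E$. The condition settles $m$ \emph{on side $i$} if $X_a$ does not improve $(i,\emptyset)$. It settles $m$ if it does so on some side.

Let $r=4^{m+1}$. Given $a=z_0<z_1<\dots<z_h$ with $z_1,\dots,z_h\in X_a$, a \emph{candidate at $j$} is a pair $(i,E)$ such that $E\subseteq X_a\cap[0,z_{j-1}]$ and $F_i\cup E\cup\{z_j\}$ is homogeneous for color $i$. Call the sequence a \emph{ladder} if for $1\le j\le h$, every $2^r$-coloring of $X_a\cap(z_{j-1},z_j]$ has a class which improves all candidates at $j$.

There is no ladder with $h=r$. Otherwise, color each $x\in X_a\cap(z_{j-1},z_j]$ by $(c(x,z_{j'}))_{j<j'\le r}$, and let $Y_j$ be a class as above. It is non-empty, since $(0,\emptyset)$ is a candidate. By the finite Ramsey theorem, there are $j_0<\dots<j_m$ and $i<2$ such that $c(x,z_{j_q})=i$ whenever $x\in Y_{j_p}$ and $p<q$. Then $(i,E)$ is a candidate at $j_q$ whenever $E\subseteq\bigcup_{p<q}Y_{j_p}$ and $F_i\cup E$ is homogeneous for color $i$. Starting from $E=\emptyset$, we can raise the $m$-score $m+1$ times, which is absurd.

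By $\Sigma^0_1(W)$ induction, take a ladder with $h$ maximal. For $z_{h+1}\in X_{z_h+1}$, the candidates at $h+1$ do not depend on $z_{h+1}$, and no such $z_{h+1}$ prolongs the ladder. By Lemma~\ref{lem:scott}, there is a $2^r$-coloring of $X_a\cap(z_h,\infty)$ whose classes are columns, and none of whose classes improves all these candidates. Let $a^*$ exceed $z_h$ and the indices of these columns. Then $X_{a^*}$ lies in one class, so it fails to improve some candidate $(i,E)$. Replacing $F_i$ by $F_i\cup E$ and $a$ by $a^*$ gives an extension which settles $m$ on side $i$.

Along the sequence of conditions, arbitrarily large numbers are settled on one same side $i$. Let $G$ be the union of the sets $F_i$. If $m>2e+1$ is settled on side $i$, then $\varphi_{2e+1}(F_i)$ holds, since otherwise a large element of $X_a$ would raise the score. Moreover, $e\in(Z\oplus G)'$ if and only if $\varphi_{2e}(F_i)$ holds. So $G$ is an infinite homogeneous set and $(Z\oplus G)'$ exists.
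\end{proof}

\section{Applications to $\Pi^1_1$ conservation}\label{sect:applications}

We now iterate the previous results. Say that a theory \emph{inverts} a $\Pi^1_2$ statement $\forall X\exists G\,\eta(X,G)$ if it proves the following: whenever $Z'$ exists and $X\le_TZ$, there is $G$ such that $\eta(X,G)$ holds and $(Z\oplus G)'$ exists. By Lemma~\ref{lem:scott}, $\WKL_0^*$ inverts weak K\"onig's lemma.

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ be $\mathsf B$ or $\mathsf I$, and $m\ge1$. Let $T\supseteq\WKL_0^*+\GSig_m$ be $\Pi^1_1$ conservative over $\RCA_0^*+\GSig_m$. If $T$ inverts every member of a set $\Delta$ of $\Pi^1_2$ statements, then $\WKL_0+\GSig_{m+1}+\Delta$ is $\Pi^1_1$ conservative over $\RCA_0+\GSig_{m+1}$.
\end{lemma}
\begin{proof}
Let $\zeta$ be arithmetical, and suppose that $\RCA_0+\GSig_{m+1}+\exists Z\,\zeta(Z)$ has a model. Its $\Delta^0_2$-definable sets satisfy $\RCA_0^*+\GSig_m$, together with the $\Sigma^1_1$ sentence ``there is $Z$ such that $\zeta(Z)$ holds and $Z'$ exists''. By conservation, this sentence holds in a countable model $(M,S)$ of $T$. Let $Z_0$ be a witness.

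By external recursion, build $Z_0\le_TZ_1\le_T\cdots$ with every $Z_i'$ in $S$, so that each $Z_i$-computable instance of weak K\"onig's lemma, or of a member of $\Delta$, has a solution computable from some $Z_j$. Let $S^*$ consist of the sets computable from some $Z_i$. By Section~\ref{sect:prereq}, $(M,S^*)\models\RCA_0+\GSig_{m+1}$. It also satisfies $\WKL_0$, $\Delta$ and $\zeta(Z_0)$.
\end{proof}

Let $\mathsf P^n=\WKL_0+\TR^n+\{\RS^n_k:k\in\omega\}$ and $\mathsf Q^n=\WKL_0+\TR^n+\forall k\,\RS^n_k$.

\begin{theorem}\label{thm:conservation}
The following extensions are $\Pi^1_1$ conservative:
\begin{enumerate}
\item $\mathsf Q^n+\BSig_{n+1}$ over $\RCA_0+\BSig_{n+1}$, for $n\ge1$;
\item $\mathsf P^n+\ISig_n$ over $\RCA_0+\ISig_n$, for $n\ge1$;
\item $\mathsf P^n+\BSig_n$ over $\RCA_0+\BSig_n$, for $n\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By induction on $n$. The theory $\mathsf Q^1+\BSig_2$ is $\WKL_0+\BSig_2$, and $\mathsf P^1$ is $\WKL_0$. So the base cases of (1) and (2) are in Theorem~\ref{thm:wkl}. The base case of (3) follows from Theorem~\ref{thm:wkl}, Proposition~\ref{prop:pairs} and Lemma~\ref{lem:transfer}, with $T=\WKL_0^*$. By Theorem~\ref{thm:inversion}, $\mathsf P^{n-1}$ inverts $\TR^n$ and each $\RS^n_k$ with $k\in\omega$, while $\mathsf Q^{n-1}$ inverts $\TR^n$ and $\forall k\,\RS^n_k$. Lemma~\ref{lem:transfer} then gives the three induction steps.
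\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(1) and~\ref{thm:fixed}(1)]
Let $\ell\ge\ell_n$. By Lemma~\ref{lem:basic}, $\mathsf Q^n$ proves $\RT^n_{<\infty,\ell}$, and $\mathsf P^n$ proves $\RT^n_{k,\ell}$ for standard $k$. Conservation follows from Theorem~\ref{thm:conservation}. By Theorem~\ref{thm:my}, $\RT^n_{<\infty,\ell}$ implies $\BSig_{n+1}$ over $\RCA_0$. So its first-order part is that of $\BSig_{n+1}$, namely $\mathsf B\Sigma_{n+1}$.
\end{proof}

\section{Lower bounds}\label{sect:lower}

In this section, we define a coloring with $\ell_n$ colors, none of which can be avoided unless the arithmetic hierarchy with set parameters collapses. Cholak and Patey~\cite{cp} obtained the Catalan numbers from the approximations to a single jump. We iterate this idea, in the manner of the stepping-up construction of Erd\H{o}s, Hajnal and Rado~\cite{ehr}, using a jump operator on strings as in Marcone and Montalb\'an~\cite{mm}.

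\subsection{Patterns}

For a binary string $\alpha$, let $\alpha'$ be the string of the same length such that $\alpha'(e)=1$ if and only if $\Phi_e^\alpha(e)$ halts within $|\alpha|$ steps. We write $\alpha\prec\beta$ for the proper prefix relation, and $\alpha\wedge\beta$ for the longest common prefix. As $\alpha$ grows, the bits of $\alpha'$ can only change from $0$ to $1$. Hence:
\begin{itemize}
\item[(J1)] if $\alpha\preceq\beta\preceq\gamma$, then $\alpha'\wedge\gamma'\preceq\beta'$;
\item[(J2)] given $\Sigma^0_1(X)$ induction, each initial segment of $X'$ is a prefix of $(X\uh x)'$ for all large $x$.
\end{itemize}

\begin{definition}
A \emph{pattern} on a non-empty shape $\tau$ is a sequence $(\tau_0,\tau_1,\dots,\tau_s)$ such that $\tau_0=\tau$, each $\tau_{i+1}$ is a decomposition of $\tau_i$, and $\tau_s=\emptyset$. For an edge $(v,w)$ of $\tau_i$, let $\sep(v,w)$ be the smallest piece in $\tau_{i+1}$ which contains $v$ and $w$. A \emph{realization} of the pattern assigns a string $\alpha_v$ to each node of each $\tau_i$, so that for every edge $(v,w)$,
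\begin{equation}\label{eq:real}
\alpha_v\prec\alpha_w\qquad\text{and}\qquad\alpha_v'\wedge\alpha_w'=\alpha_{\sep(v,w)}.
\end{equation}
\end{definition}

There are exactly $d(\tau)$ patterns on $\tau$. Note that $\sep(v,w)=u$ if and only if $v$ is in the trunk of $u$ and $w$ is in one of its branches.

\begin{lemma}\label{lem:unique}
A family of strings $(\alpha_v)_{v\in\tau}$ extends to a realization of at most one pattern on $\tau$. This pattern, or its absence, is computable from the family.
\end{lemma}
\begin{proof}
Consider a realization, a piece $u\in\tau_1$, and an edge $(v,w)$ inside $u$. Since $\sep(v,w)\subseteq u$, we have $\alpha_u\preceq\alpha_v'\wedge\alpha_w'$, with equality exactly when $\sep(v,w)=u$. So $\alpha_u$ is the shortest of these meets, and the parts of $u$ are obtained by deleting the edges on which it is attained. Starting from $u=\tau$, this recovers $\tau_1$ and its strings. Now repeat with $\tau_1$.
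\end{proof}

\begin{proposition}\label{prop:realize}
Let $n\ge3$ and $(M,S)\models\RCA_0+\ISig_{n-1}$. Let $S_j$ be the collection of its $\Delta^0_{j+1}$-definable sets. Suppose $Z\in S$ satisfies $Z^{(j+1)}\notin S_j$ for all $j\le n-2$. Let $j\le n-2$, let $\tau$ have at most $n-j$ nodes, and let $H\in S_j$ be infinite. Then every pattern on $\tau$ has a realization in which $\alpha_v\in\{Z^{(j)}\uh x:x\in H\}$ for all $v\in\tau$.
\end{proposition}
\begin{proof}
Each $(M,S_j)$ with $j\le n-2$ is a model of $\RCA_0$. We argue by downward induction on $j$. If $|\tau|\le2$, there is only one pattern, and any labeling in $H$ gives a realization. This covers $j=n-2$.

Let $j\le n-3$ and $|\tau|\ge3$, and fix a pattern $(\tau_0,\tau_1,\dots)$. Put $X=Z^{(j)}$ and $Y=X'$. Then $Y\in S_{j+1}\setminus S_j$ and $Y'\notin S_{j+1}$. The induction hypothesis will realize $(\tau_1,\tau_2,\dots)$ along $Y$. We will then move each trunk away from $Y$, to a false approximation of it.
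\medskip

\textbf{Step 1: partial realizations.} The \emph{upper variables} are the string variables $\alpha_z$ for $z\in\tau_i$ with $i\ge2$, together with a new string variable $\mu_u$ for each $u\in\tau_1$. The \emph{constraint} of an edge $(v,w)$ of $\tau_i$ is \eqref{eq:real} if $i\ge2$. If $i=1$, it is
\[
\mu_v\text{ and }\mu_w\text{ are incomparable, and }\mu_v\wedge\mu_w=\alpha_{\sep(v,w)}.
\]

Each node of $\tau_i$, for $i\ge1$, has a \emph{base} in $\tau_1$. A node of $\tau_1$ is its own base. A node $z$ of $\tau_{i+1}$ is a piece of $\tau_i$, and its base is the base of its root. An upper variable has the base of its subscript. By induction on $i$, the base is a non-decreasing function from $\tau_i$ to $\tau_1$. So for an edge $(v,w)$, the bases of $\sep(v,w)$, $v$ and $w$ form a non-decreasing sequence. We \emph{attach} the constraint of this edge to the base of $w$. Thus a constraint attached to $u$ mentions only variables based at pieces which contain $u$.

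Let $\rho$ be a member of $\tau_1$, or a singleton subset of $\tau$. \emph{Parameters} for $\rho$ are values $\bar\gamma$ for the upper variables based at pieces strictly containing $\rho$. A \emph{$\rho$-assignment} gives a number $x_v\in H$ to each $v\in\rho$, a string $\alpha_u$ to each $u\in\tau_1$ with $u\subseteq\rho$, and values to the upper variables based at these pieces $u$. It is \emph{correct} over $\bar\gamma$ if, for each such $u$:
\begin{itemize}
\item[(i)] the constraints attached to $u$ hold;
\item[(ii)] $\mu_u\preceq\alpha_u'$, and $\alpha_u\prec\alpha_w$ for each child $w$ of $u$ in $\tau_1$;
\item[(iii)] $x_v<x_w$ and $(X\uh x_v)'\wedge(X\uh x_w)'=\alpha_u$ for each edge $(v,w)$ of $\tau$ with $\sep(v,w)=u$.
\end{itemize}
A correct $\tau$-assignment gives the required realization, with $\alpha_v=X\uh x_v$. Indeed, \eqref{eq:real} follows from (iii) for $\tau_0$, from (i) and (ii) for $\tau_1$, and from (i) for the other shapes.

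Let $P_\rho(\bar\gamma)$ be the set of strings which, for some correct $\rho$-assignment over $\bar\gamma$, are a common prefix of all its strings $(X\uh x_v)'$, $v\in\rho$, and $\alpha_u$, $u\in\tau_1$, $u\subseteq\rho$. This set is closed under prefix, and uniformly $\Sigma^0_1(X\oplus H)$.
\medskip

\textbf{Step 2: leaving $Y$.} For $a\in M$, let $Y^a$ be the string $Y\uh a$ followed by the bit $1-Y(a)$. Let $P$ be one of the sets $P_\rho(\bar\gamma)$, and let $t\in M$. We claim that all large $N$ satisfy:
\begin{equation}\label{eq:leave}
\text{if }Y\uh N\in P,\text{ then }Y^a\in P\text{ for some }a\in[t,N).
\end{equation}
Property \eqref{eq:leave} is preserved when $N$ increases. If it always failed, the members of $P$ extending $Y\uh t$ would be exactly the initial segments of $Y$ of length at least $t$. Then $Y$ would be computable from $X\oplus H$, contrary to $Y\notin S_j$.

Let $N(t)$ be the least $N>t$ which satisfies \eqref{eq:leave} for all $\rho$ and all parameters $\bar\gamma$ consisting of strings of length at most $t$. Since \eqref{eq:leave} is decided by $(X\oplus H)'$, collection in $(M,S_{j+1})$ shows that $N$ is a total function in $S_{j+1}$.
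\medskip

\textbf{Step 3: applying the induction hypothesis.} Let $m_t=(Y\uh t)'\wedge(Y\uh N(t))'$. By (J1),
\begin{equation}\label{eq:robust}
m_t\preceq(Y\uh a)'\qquad\text{for all }a\in[t,N(t)].
\end{equation}
By (J2), each initial segment of $Y'$ is a prefix of $m_t$ for all large $t$. Call $t$ \emph{wrong} if $m_t$ is not a prefix of $Y'$. Since $Y'\notin S_{j+1}$, there are unboundedly many wrong $t$. Being wrong is $\Sigma^0_1$ in $(M,S_{j+1})$, because the bits $1$ of $m_t$ are always correct. Given finitely many wrong numbers $t$, the strings $m_t$ are incomparable with $m_{t^*}$ for all large $t^*$. By recursion in $(M,S_{j+1})$, we therefore obtain an infinite set $H^*$ of wrong numbers such that, for $t<t^*$ in $H^*$, we have $N(t)<t^*$, and $m_t$ and $m_{t^*}$ are incomparable.

By the induction hypothesis, the pattern $(\tau_1,\tau_2,\dots)$ has a realization $(\beta_z)$ such that $\beta_u=Y\uh t_u$ with $t_u\in H^*$, for each $u\in\tau_1$. The \emph{reference values} of the upper variables are $\alpha_z=\beta_z$ and $\mu_u=m_{t_u}$. They satisfy all constraints. For an edge $(v,w)$ of $\tau_1$, this is because $m_{t_v}$ and $m_{t_w}$ are incomparable prefixes of $\beta_v'$ and $\beta_w'$.

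The reference value of a variable based at $u$ has length at most $t_u$. This is clear for $\mu_u$. If $z\in\tau_{i+1}$, with $i\ge1$, has root $v$, take an edge $(v,w)$ inside $z$. Then $\beta_z\preceq\beta_{\sep(v,w)}\preceq\beta_v'$, so $|\beta_z|\le|\beta_v|$, and we conclude by induction on $i$.
\medskip

\textbf{Step 4: assembling.} From now on, all parameters take their reference values, and we simply write $P_\rho$. If $\rho$ is a singleton, then $P_\rho$ contains every initial segment of $Y$, by (J2). We show that $Y\uh t_u\in P_u$ for every $u\in\tau_1$, by induction on the size of $u$. The case $u=\tau$ will complete the proof.

Let $\lambda$ be the trunk of $u$, and put $t=t_u$ and $N=N(t)$. Every child $\rho$ of $u$ in $\tau_1$ satisfies $t_\rho>N$. So $Y\uh N\in P_\rho$ for every part $\rho$ of $u$. The parameters for $\lambda$ have length at most $t$. By \eqref{eq:leave}, there is $a\in[t,N)$ such that $Y^a\in P_\lambda$. Take a $\lambda$-assignment which witnesses $Y^a\in P_\lambda$, and for each branch $\rho$, a $\rho$-assignment which witnesses $Y\uh N\in P_\rho$. These assignments have disjoint domains. Complete their union to a $u$-assignment by letting $\alpha_u=Y\uh a$, and by giving the variables based at $u$ their reference values.

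Conditions (i)--(iii) for the pieces strictly inside $u$ are inherited. For $u$ itself, (i) involves only reference values. Condition (ii) follows from \eqref{eq:robust}, and from the fact that $Y\uh a$ is a proper prefix of both $Y^a$ and $Y\uh N$. For (iii), let $v$ be in the trunk and $w$ in a branch. Then $Y^a\preceq(X\uh x_v)'$ and $Y\uh N\preceq(X\uh x_w)'$, so the meet is $Y\uh a$. If we had $x_w\le x_v$, then (J1) and (J2) would give $Y\uh N\preceq(X\uh x_v)'$, which is false. So the assignment is correct, and it witnesses $Y\uh t\in P_u$.
\end{proof}

\subsection{Optimality of the main theorems}

\begin{theorem}\label{thm:lower}
Let $n\ge3$, $\ell<\ell_n$ and $k>\ell$. Then $\RCA_0+\ISig_{n-1}+\RT^n_{k,\ell}$ proves $\ISig_m$ for every $m\in\omega$.
\end{theorem}
\begin{proof}
Suppose some $\ISig_m$ fails in a model $(M,S)$ of this theory. For each $j\le n-2$, some $Z_j\in S$ satisfies $Z_j^{(j+1)}\notin S_j$. Otherwise, the $\Sigma^0_{j+1}$-definable sets would be closed under complement. Every arithmetically definable set would then be $\Sigma^0_{j+1}$-definable, and $\ISig_{n-1}$ would give $\ISig_m$. Let $Z$ be the join of the sets $Z_j$.

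Color $x_1<\dots<x_n$ by the pattern on the $n$-chain which is realized by $(Z\uh x_1,\dots,Z\uh x_n)$, or by a fixed pattern if there is none. By Lemma~\ref{lem:unique}, this is a $Z$-computable coloring with $\ell_n$ colors. By Proposition~\ref{prop:realize} with $j=0$, every infinite $H\in S$ receives all of them. Merging colors until $\ell+1$ remain, we obtain an instance of $\RT^n_{k,\ell}$ with no solution.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(2) and~\ref{thm:fixed}(2)]
If $\ell<\ell_n$, then $n\ge3$. Both theories prove $\ISig_{n-1}$, the first one by Theorem~\ref{thm:my}. By Theorem~\ref{thm:lower}, they prove $\PA$. Both are contained in $\ACA_0$, which is conservative over $\PA$.
\end{proof}

\begin{remark}
In the standard model, apply Proposition~\ref{prop:realize} with $Z=\emptyset$ and with $S$ the collection of $H$-computable sets. For $\ell<\ell_n$, we obtain a computable instance of $\RT^n_{\ell+1,\ell}$ all of whose solutions $H$ satisfy $H^{(n-2)}\ge_T\emptyset^{(n-1)}$. This explains how a statement with cone avoidance can imply full induction.
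\end{remark}

Last, we show that the base theory in Theorem~\ref{thm:fixed} is optimal. The proof uses a diagonalization of Jockusch~\cite{jockusch}.

\begin{proposition}\label{prop:base-optimal}
For $n\ge2$ and standard $k>\ell\ge1$, the theory $\RCA_0+\ISig_{n-1}+\RT^n_{k,\ell}$ is not $\Pi^1_1$ conservative over $\RCA_0+\ISig_{n-1}$.
\end{proposition}
\begin{proof}
Work in the former theory, and let $Y$ be the definable set $\emptyset^{(n-2)}$. Let $D_e$ be the finite set coded by $\Phi_e^{Y'}(0)$, if this computation halts. Let $D_{e,s}$ be its approximation in $s$ steps with oracle $(Y\uh s)'$. Define $g(x,s)<k$ for $x<s$ as follows. For $e=0,\dots,s$ in turn, if $D_{e,s}$ has at least $k(e+1)$ elements below $s$, give the $k$ colors to $k$ of them which are not yet colored. Give color $0$ to the remaining numbers.

The coloring $g$ is $Y$-computable. By the limit lemma, which is available here (see~\cite{my}), it is an $(n-2)$-fold iterated limit of a computable coloring $c:[\NN]^n\to k$. Let $H$ be a solution to $c$. Then $g$ also takes at most $\ell$ values on $[H]^2$. For any $a$, the set $D$ of the first $ka$ elements of $H$ differs from every $D_e$ with $e<a$. Otherwise, $g$ would take all $k$ values on $D\times\{s\}$ for large $s\in H$.

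So the theory proves the first-order sentence ``for every $a$, some finite set is not of the form $D_e$ with $e<a$''. By a theorem of Paris and Kirby, there is a non-standard model of $\mathsf I\Sigma_{n-1}$ in which every element is $\Sigma_n$-definable (see \cite[Chapter 10]{kaye}). In this model, every finite set is $D_e$ for some standard $e$, so the sentence fails.
\end{proof}

\section{Open questions}\label{sect:open}

For a fixed number of colors, Theorem~\ref{thm:fixed} determines the first-order part over $\RCA_0+\BSig_n$. Over $\RCA_0$ alone, it gives in general only an upper bound. In dimensions $2$ and $3$, this bound is attained at the threshold $\ell=\ell_n$. The next case is the following.

\begin{question}
Does $\RCA_0+\RT^4_{12,11}$ prove $\BSig_4$?
\end{question}

The numbers $\ell_n$ are defined by a recursion over all shapes, and not over chains alone.

\begin{question}
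What is the asymptotic growth of $\ell_n$?
\end{question}

\end{document}
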